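# Splitting off a polygon: a short proof of the Tang–Yau theorems on circulant digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Yau proved that the path homology of a circulant digraph with fixed steps is independent of the modulus, once the modulus is large. They also computed it for all three-step sets and several other families. We show that a change of basis turns the path complex into the tensor product of a polygon with a fixed complex. Stability follows at once, and the same decomposition gives one recursion that yields all of their main computations. The proofs are self-contained and use no long exact sequences, resolutions or group homology.

## 1. Results

Let $K$ be a commutative ring with $1$, and let $H_*$ of a digraph denote its path homology [2] with coefficients in $K$. Let $S$ be a finite set of positive integers containing $1$, and put

$$A=S\cup\{0\},\qquad X=\operatorname{Cay}(\mathbb Z,S),\qquad X_n=\operatorname{Cay}(\mathbb Z/n,S).$$

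Call $n$ *admissible* if reduction modulo $n$ is injective on $A+A$. Every $n>2\max S$ is admissible.

**Theorem 1 (stability).** For every admissible $n$ and every $m\ge0$, reduction modulo $n$ gives a split exact sequence

$$0\to H_m(X)\to H_m(X_n)\to H_{m-1}(X)\to0 .$$

Moreover $H_*(X_n)\cong H_*(C(A))$, where $C(A)$ is the step-word complex of §2. It satisfies $C_m(A)\subseteq K^{S^m}$ and depends only on the relations $a+b=c+d$ in $A$.

**Theorem 2 (computations).** In each case below, $H_m(X_n)\cong\Lambda^m(K^r)$ for all $m$ and all admissible $n$. If $K$ is a field, then also $H_m(X)\cong\Lambda^m(K^{r-1})$.

**(a) Intervals.** $S=\{1,\dots,k\}$ and $r=1$. Moreover, over a field, the inclusion of the path complex of $\operatorname{Cay}(\mathbb Z/n,\{1,\dots,k'\})$ into that of $X_n$, for $1\le k'\le k$, is a chain homotopy equivalence with a strict chain retraction.

**(b) Doubling strings.** Distinct unordered pairs from $S$, with repetition allowed, have distinct sums, and $s+s'\in S$ for $s,s'\in S$ implies $s=s'$. Here $r=|S|-\#\{s\in S:2s\in S\}$. In particular $r=|S|$ in the collision-free case, where also $(S+S)\cap S=\varnothing$.

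**(c) Boxes.** $S=\{s_u\}$ is indexed bijectively by $Q=\prod_{i=1}^p\{0,\dots,k_i\}$, with all $k_i\ge1$, and

$$(S+S)\cap S=\varnothing,\qquad s_u+s_v=s_w+s_x\iff u+v=w+x .$$

Here $r=p+1$. In particular $r=2$ for $S=\{1,1+q,\dots,1+kq\}$ with $q\ge2$ and $k\ge1$.

**(d) Three steps.** $S=\{1,a,b\}$ with $1<a<b$, and

$$r=\begin{cases}1&\text{if }(a,b)=(2,3)\text{ or }(2,4),\\ 3&\text{if }a\ge3\text{ and }b\notin\{a+1,\,2a-1,\,2a\},\\ 2&\text{otherwise.}\end{cases}$$

### Previous work

Over fields, these results are due to Tang and Yau [5], except that they prove the general case of (b) only in characteristic zero. Theorem 1 contains their Theorem 1.2, and Theorem 2 contains their Theorems 1.1 and 1.3–1.6. As they note, the collision-free case and the acyclicity of $\operatorname{Cay}(\mathbb Z,\{1,2,4\})$ go back to Di, Ivanov, Mukoseev and Zhang [1]. I know of no other proofs of the full statements.

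In [5], stability comes from a long exact sequence and a separately constructed splitting. The computations then use three further methods:

- Intervals use $\operatorname{Tor}$ and the comparison theorem for projective resolutions.
- Boxes and three-step sets use a covering lattice, group homology and the Koszul resolution. The three-step lifts fall into seven patterns, treated by four contractions, and boxes need a fifth.
- Doubling strings use a dual differential graded algebra and a change of generators that divides by $2$.

### What is new

We replace all of these arguments by two statements.

1. **A product decomposition (Proposition 4).** For a single complex $B$, there are isomorphisms of chain complexes
$$\Omega(X)\cong(\text{line})\otimes B,\qquad \Omega(X_n)\cong(n\text{-gon})\otimes B,\qquad C(A)\cong(\text{loop})\otimes B.$$
This reduces Theorem 1 to the homology of a line and a circle.
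2. **A recursion (Proposition 6).** One operation on step sets changes the homology by Pascal's rule. Every set in Theorem 2 is built by $r$ applications of it.

As by-products, the results on $H_*(X_n)$ hold over every commutative ring, so (b) holds in every characteristic.

The standard ingredients are reproved below. The prism homotopy is from [3]. The step-word description is used in [5], and $C(A)$ is the path complex of a marked group in the sense of [4]. The truncation and rounding maps in Lemma 5 are adapted from [5].

## 2. Paths and words

Given a digraph $Y$, take the free $K$-module on vertex sequences, with

$$\partial(v_0,\dots,v_m)=\sum_i(-1)^i(v_0,\dots,\widehat{v_i},\dots,v_m)$$

and $\partial=0$ in degree $0$. Factor out the *irregular* sequences, those with two equal consecutive entries. A chain is *allowed* if it is a finite combination of directed paths. The *path complex* $\Omega(Y)$ consists of the allowed chains with allowed boundary, and $H_*(Y)$ is its homology. A *digraph map* sends each arrow to an arrow or to a single vertex.

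**Lemma 3 (prism).** Digraph maps induce chain maps on $\Omega$. Suppose $f,g$ are digraph maps such that, for each vertex $v$, either $fv=gv$ or $fv\to gv$. Then

$$P(v_0,\dots,v_m)=\sum_{i=0}^m(-1)^i(fv_0,\dots,fv_i,gv_i,\dots,gv_m)$$

maps $\Omega_m$ to $\Omega_{m+1}$, and $\partial P+P\partial=g-f$.

*Proof.* In $\partial P$, the terms obtained by deleting $fv_i$ or $gv_i$ from the $i$th summand telescope to $g-f$. The remaining terms form $-P\partial$. The maps $f,g,P$ preserve the span of irregular sequences and take allowed chains to allowed chains. For $u\in\Omega$, the boundaries $\partial fu=f\partial u$ and $\partial Pu=gu-fu-P\partial u$ are therefore allowed. ∎

Now let $A$ be any finite subset of an abelian group $G$ with $0\in A$. Put $S=A\setminus\{0\}$ and $Y=\operatorname{Cay}(G,S)$. Record a path by its initial vertex and its word of steps. Then

$$
\begin{aligned}
\partial(x;s_1,\dots,s_m)={}&(x+s_1;s_2,\dots,s_m)+\sum_{j=1}^{m-1}(-1)^j(x;s_1,\dots,s_j+s_{j+1},\dots,s_m)\\
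&+(-1)^m(x;s_1,\dots,s_{m-1}).
\end{aligned}\tag{1}
$$

A face that is neither allowed nor irregular starts at $x$ and has exactly one letter outside $A$. The position of that letter determines $j$. Hence

$$\Omega_m(Y)=K[G]\otimes C_m(A),$$

where $C_m(A)$ consists of the combinations $\sum_{w\in S^m}c_w[w]$ satisfying

$$\sum_{s,s'\in S,\ s+s'=g}c_{w'ss'w''}=0\tag{2}$$

for every $g\in G\setminus A$ and all words $w',w''$ of total length $m-2$.

Forgetting the initial vertex, that is, dividing $\Omega(Y)$ by all translations, gives the *step-word complex* $(C(A),\delta)$.

Call two such sets $A$ *equivalent* if some bijection between them sends $0$ to $0$ and preserves the relations $a+b=c+d$ in both directions. These relations include $s+s'=s''+0$. So by (1) and (2), equivalent sets have isomorphic step-word complexes.

## 3. Splitting off a polygon

Let $\lambda:G\to\mathbb Z$ be a homomorphism, called the *height*, with $\lambda(e)=1$ for some $e\in S$. Divide $\Omega(Y)$ only by the translations in $\ker\lambda$, writing $t^{\lambda(x)}[w]$ for the class of $(x;w)$. The result is a complex

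$$F=C(A)[t^{\pm1}]$$

whose differential $\partial$ is $K[t^{\pm1}]$-linear and becomes $\delta$ at $t=1$. For $n\ge1$ put $F_n=F/(t^n-1)F$. Thus $F_1=C(A)$.

Let $L$ be the cellular chain complex of the line. It is free over $K[t^{\pm1}]$ on a vertex $v$ and an edge $\ell$, with $\partial\ell=(t-1)v$. Its quotient $L_n=L/(t^n-1)L$ is the chain complex of an $n$-gon.

**Proposition 4.** There is a complex $B$ of $K$-modules and a $K[t^{\pm1}]$-linear chain isomorphism $F\cong L\otimes_KB$. Consequently, for every $n\ge1$,

$$H_m(F_n)\cong H_m(F)\oplus H_{m-1}(F),$$

and the quotient map $F\to F_n$ induces the inclusion of the first summand.

*Proof.* The prism from the identity to translation by $e$ keeps the initial vertex and inserts the letter $e$:

$$h[s_1,\dots,s_m]=\sum_{i=0}^m(-1)^i[s_1,\dots,s_i,e,s_{i+1},\dots,s_m].$$

By Lemma 3, $h$ preserves $C(A)$, and on $F$ we have

$$\partial h+h\partial=t-1 .\tag{3}$$

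Also $h^2=0$, because the two orders of inserting two copies of $e$ give opposite signs.

Extend $\delta$ to $F$ by $K[t^{\pm1}]$-linearity. The difference $\partial-\delta$ vanishes at $t=1$, and multiplication by $t-1$ is injective on $F$. So there is a well-defined operator on $F$,

$$\gamma=\frac{\partial-\delta}{t-1}.$$

Setting $t=1$ in (3) gives $\delta h+h\delta=0$. Subtracting this from (3) gives the first identity below, and $\partial^2=\delta^2=0$ gives the second:

$$\gamma h+h\gamma=1,\qquad \partial\gamma=-\gamma\delta .$$

Let $Z$ be the kernel of $h$ in $C(A)$. It is preserved by $\delta$, and $Z_0=0$. Every $u\in F$ has a unique expression

$$u=\gamma z+z',\qquad z,z'\in Z[t^{\pm1}].$$

Indeed $z=hu$ and $z'=h\gamma u$ work, and applying $h$ to any such expression forces $z=hu$. On the two summands the differential is

$$\partial(\gamma z)=-\gamma\delta z,\qquad \partial z=(t-1)\gamma z+\delta z .$$

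These are the formulas for the differential of $L\otimes B$, where $B_m=Z_{m+1}$ has differential $-\delta$. Thus $v\otimes z\mapsto\gamma z$ and $\ell\otimes z\mapsto z$ define the required isomorphism. It follows that $F_n\cong L_n\otimes B$.

A $K$-basis of $L$ consists of $v$ and the pairs $t^i\ell,\ \partial(t^i\ell)$ for $i\in\mathbb Z$. A $K$-basis of $L_n$ consists of $v$, the cycle $c_n=\sum_{i=0}^{n-1}t^i\ell$, and the same pairs for $0\le i\le n-2$. Each pair spans a contractible summand, which stays contractible after tensoring with $B$. Therefore

$$H_m(F)=v\otimes H_m(B),\qquad H_m(F_n)=\bigl(v\otimes H_m(B)\bigr)\oplus\bigl(c_n\otimes H_{m-1}(B)\bigr).\tag{4}$$

This proves the proposition. ∎

**Proof of Theorem 1.** Take $G=\mathbb Z$, $\lambda=\mathrm{id}$ and $e=1$, so that $F=\Omega(X)$. For admissible $n$, the set $A$ is equivalent to its image in $\mathbb Z/n$. Hence $\Omega(X_n)=K[\mathbb Z/n]\otimes C(A)=F_n$, and the differentials agree by (1). Proposition 4 gives the split exact sequence. It also gives $H_*(F_n)\cong H_*(F_1)=H_*(C(A))$. ∎

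The projection onto the second summand in (4) is the connecting map used in [5], since for a cycle $z\in B$ the natural lift of $c_n\otimes z$ has boundary $(t^n-1)v\otimes z$.

## 4. One recursion

A *ruler* is a set obtained from $\{0,1\}$ by zero or more substitutions

$$D\mapsto D^*=\{0,1,\dots,q-1\}\cup qD,\qquad q\ge2,$$

where $qD=\{qd:d\in D\}$. Every ruler contains $0$ and $1$. The intervals $\{0,1,\dots,k\}$ with $k\ge1$ and the strings $\{0\}\cup\{1,2,4,\dots,2^k\}$ with $k\ge0$ are rulers.

**Lemma 5.** For every ruler $D$ there are maps $f_0=\mathrm{id},f_1,f_2,\ldots:\mathbb Z\to\mathbb Z$ such that

$$f_j(x+d)-f_j(x)\in D,\qquad f_j(x)-f_{j+1}(x)\in D\qquad(x\in\mathbb Z,\ d\in D,\ j\ge0),$$

and such that each $x\ge0$ has $f_j(x)=0$ for all large $j$.

*Proof.* For $D=\{0,1\}$, take $f_j(x)=\max(x-j,0)$ for $x\ge0$ and $f_j(x)=x$ for $x<0$.

Given maps for $D$, define maps for $D^*$ by $f_0^*=\mathrm{id}$ and $f_{j+1}^*(x)=qf_j(\lfloor x/q\rfloor)$. Adding an element of $D^*$ to $x$ increases $\lfloor x/q\rfloor$ by an element of $D$, which gives the first condition. The difference $f_j^*-f_{j+1}^*$ takes values in $\{0,\dots,q-1\}$ for $j=0$ and in $qD$ for $j\ge1$, which gives the second. Eventual vanishing is inherited. ∎

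**Proposition 6.** Let $A'$ be a finite subset of an abelian group $G'$ with $0\in A'$. Let $U\subseteq A'$ be nonempty, let $D$ be a ruler, and put

$$A=(A'\times\{0\})\cup(U\times D)\subseteq G'\times\mathbb Z .\tag{5}$$

Then $H_m(C(A))\cong H_m(C(A'))\oplus H_{m-1}(C(A'))$.

*Proof.* Fix $u\in U$. Take the last coordinate as height, and take $e=(u,1)$. By Proposition 4 with $n=1$, it suffices to prove $H_*(F)\cong H_*(C(A'))$.

Consider the following maps on the Cayley digraphs of $A'$ and $A$:

$$\iota(y)=(y,0),\qquad \pi(y,x)=y,\qquad g_j(y,x)=(y-ju,\,f_j(x)).$$

Clearly $\iota$ and $\pi$ are digraph maps. So is $g_j$, because it preserves each step in $A'\times\{0\}$ and sends steps in $U\times D$ into $U\times D$. Moreover $g_j-g_{j+1}$ takes values in $\{u\}\times D\subseteq A$. Lemma 3 therefore gives a prism from $g_{j+1}$ to $g_j$.

All these maps and prisms commute with translations by $G'$, so they descend to $F$ and $C(A')$. In particular every $g_j$ acts on $H_*(F)$ as $g_0=\mathrm{id}$.

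Since $\pi\iota=\mathrm{id}$, the map $\iota_*:H_*(C(A'))\to H_*(F)$ is injective. To prove surjectivity, let $z\in F$ be a cycle. By (3), multiplication by $t$ does not change its class, so we may assume that all vertices of $z$ have height at least $0$. For large $j$, all vertices of $g_jz$ then have height $0$. Hence $[z]=[g_jz]=\iota_*[\pi g_jz]$. ∎

A *comb of rank $r$* is a subset of $\mathbb Z^r$ built from $\{0\}$ by $r$ operations of the form (5). The complex $C(\{0\})$ is $K$ in degree $0$. So Proposition 6 and Pascal's rule show that

$$H_m(C(A))\cong K^{\binom rm}\quad\text{whenever }A\text{ is equivalent to a comb of rank }r.\tag{6}$$

## 5. Proof of Theorem 2

By Theorem 1 and (6), the formula for $H_*(X_n)$ follows once $A=S\cup\{0\}$ is shown to be equivalent to a comb of rank $r$. Over a field, Theorem 1 then gives $\dim H_m(X)+\dim H_{m-1}(X)=\binom rm$, so $\dim H_m(X)=\binom{r-1}m$ by induction on $m$.

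Call a relation $a+b=c+d$ *trivial* if its two sides are the same unordered pair.

**(a)** The set $A$ is a ruler, hence a comb of rank $1$.

For the retraction, let $K$ be a field. We have $H_1(B)\cong H_1(X)=0$. The word $[1]$ generates $H_0(B)\cong H_0(X)$, because $\gamma[1]$ is a vertex. By (4), $H_*(X_n)$ therefore has a basis consisting of a vertex and the unit-step cycle $\sum_{i=0}^{n-1}t^i[1]$. The same holds for $k'$, so the inclusion is an isomorphism on homology.

The quotient of the two path complexes is thus an acyclic complex of vector spaces, and has a homogeneous basis of the form $\{y_i,\partial y_i\}$. Lifts of the $y_i$, together with their boundaries, span a contractible complement to the smaller path complex. Projection along this complement is a strict chain retraction and a homotopy inverse of the inclusion.

**(b)** The hypotheses say that the only nontrivial relations in $A$ are $s+s=0+2s$. The set $S$ is the disjoint union of $r$ maximal strings $\{\rho_i,2\rho_i,\dots,2^{k_i}\rho_i\}$. Place the ruler $\{0\}\cup\{1,2,\dots,2^{k_i}\}$ of powers of two on the $i$th axis of $\mathbb Z^r$. The union is a comb of rank $r$, with $U=\{0\}$ at each stage.

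The homomorphism $x\mapsto\sum_i\rho_ix_i$ maps this comb bijectively onto $A$, and every relation in $A$ already holds in the comb. So the two sets are equivalent.

**(c)** The hypotheses say that $0\mapsto0$, $s_u\mapsto(1,u)$ is an equivalence from $A$ to $\{0\}\cup(\{1\}\times Q)$. This set is a comb of rank $p+1$: start with the ruler $\{0,1\}$, and for $i=1,\dots,p$ apply (5) with $U=A'\setminus\{0\}$ and $D=\{0,\dots,k_i\}$.

The progression $\{1,1+q,\dots,1+kq\}$ satisfies the hypotheses with $p=1$. Its pair sums are not steps because $2\not\equiv1\pmod q$.

**(d)** A nontrivial relation among $0<1<a<b$ can be written as $x+y=w+z$ with $w<x\le y<z$. Thus $x,y\in\{1,a\}$, and the only possibilities are

$$1+1=0+a,\qquad a+a=0+b,\qquad 1+a=0+b,\qquad a+a=1+b .$$

We distinguish cases according to the last two relations.

- If neither holds, (b) applies. Then $r$ is $3$ minus the number of true equalities among $a=2$ and $b=2a$.
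- If both hold, then $S=\{1,2,3\}$, and $r=1$ by (a).
- If only $2a=1+b$ holds, then $S$ is a progression with difference $a-1\ge2$, and $r=2$ by (c).
- If only $1+a=b$ holds, then $a\ge3$, so this is the sole nontrivial relation. The map $(x,y)\mapsto x+ay$ is then an equivalence from the comb $\{0,1\}^2$ to $A$, and $r=2$.

These are the stated values of $r$. ∎
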